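\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\Toep}{\operatorname{Toep}}
\newcommand{\Hank}{\operatorname{Hank}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}
\title{A short proof of the Toeplitz decomposition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ye and Lim that $\lfloor n/2\rfloor+1$ Toeplitz factors are necessary and sufficient for a generic $n\times n$ complex matrix, that $2n+5$ suffice for every matrix, and that the same is true of Hankel factors. The original proof tracks a monomial of degree $(n-1)^2$ through the expansion of an $n^2\times n^2$ determinant. We replace this step by the linear system $y_{p,q}+y_{q,p+1}=d_{p,q}$, which is solved by back substitution. The argument does not depend on the parity of $n$ and works over every algebraically closed field.
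\end{abstract}
\maketitle

A standard way to compute with a matrix is to split it into factors that are easier to handle, such as the triangular and orthogonal factors of the LU and QR decompositions. Toeplitz and Hankel matrices are good candidates for this role, since both can be applied to a vector with the fast Fourier transform. They are the matrices of the form
\[
T=(t_{i-j})=
\begin{bmatrix}
t_0&t_{-1}&\cdots&t_{1-n}\\
t_1&t_0&\cdots&t_{2-n}\\
\vdots&\vdots&&\vdots\\
t_{n-1}&t_{n-2}&\cdots&t_0
\end{bmatrix},
\qquad
H=(h_{i+j})=
\begin{bmatrix}
h_2&h_3&\cdots&h_{n+1}\\
h_3&h_4&\cdots&h_{n+2}\\
\vdots&\vdots&&\vdots\\
h_{n+1}&h_{n+2}&\cdots&h_{2n}
\end{bmatrix}.
\]
Ye and Lim \cite{YL} discovered that a generic $A\in\C^{n\times n}$ has a \textit{Toeplitz decomposition} and a \textit{Hankel decomposition},
\[
A=T_1T_2\cdots T_r\qquad\text{and}\qquad A=H_1H_2\cdots H_r,
\]
with $r=\lfloor n/2\rfloor+1$ and with no smaller $r$. They deduced that $2r$ factors of either kind suffice for every invertible matrix, and $4r+1\le 2n+5$ for every matrix.

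In this article we prove all of these statements. The difficulty lies in the generic Toeplitz case, Theorem~\ref{thm:main}, and its proof is our contribution. The other statements follow from it in a few lines, essentially as in \cite{YL}; we include these deductions to keep the article self-contained. We assume $n\ge2$, the case $n=1$ being trivial.

\section{Why displacement}\label{sec:why}

The plan in \cite{YL} is to find one tuple of Toeplitz matrices at which the product map has a surjective differential. The tuple used there is a skew-symmetric perturbation of $(I,\dots,I)$ with $r$ independent parameters. The maximal minors of the $n^2\times r(2n-1)$ Jacobian are shown to have no terms of degree below $(n-1)^2$ in these parameters. After a change of variables to partial sums, a combinatorial argument singles out a monomial of that degree that can arise in only one way in the expansion of a minor. The monomial depends on the parity of $n$, and the odd case is the one written out.

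We know of no simplification of this argument in later work. Ye \cite{Ye} applied the same plan to other classes of structured matrices. Garc\'ia-Marco, M\'arquez-Corbella, and Seco \cite{GMS} lowered the bound for arbitrary matrices when $n=3,4$, and showed that $\operatorname{diag}(1,2,3)$ needs three Toeplitz factors, so that the generic bound does not hold for all matrices. Ju and Kim \cite{JK} studied the varieties of products of a given number of structured matrices, computed their dimensions, and used displacement rank to bound the number of factors from below.

We keep the plan of \cite{YL}, together with its ideas of working to first order near $(I,\dots,I)$ and of comparing adjacent factors. What we change is the perturbation and the way the rank is found. At $(I,\dots,I)$ the image of the differential is the space of Toeplitz matrices, so one should compute modulo this space. This amounts to taking differences along diagonals, which is the \textit{displacement} of Kailath, Kung, and Morf \cite{KKM}. The displacement of a product of two Toeplitz matrices is a difference of two outer products. That identity, Lemma~\ref{lem:disp} below, is well known: it is the finite analogue of one used by Brown and Halmos \cite{BH}, and versions of it appear in \cite{GP, KY}. The new ingredient is the perturbation \eqref{eq:C}, for which the identity turns the rank computation into a triangular linear system.

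\section{Algebraic geometry}

We need only polynomial maps between complex vector spaces. A subset of $\C^d$ is \textit{open} if its complement is the common zero set of a family of polynomials. Any two nonempty open sets meet, because a product of nonzero polynomials is nonzero. A property holds at a \textit{generic} point if it holds on a nonempty open set. A polynomial map $f:\C^N\to\C^d$ is \textit{dominant} if no nonzero polynomial vanishes on its image. We use the following standard theorem of Chevalley \cite[Chapter~AG, \S10]{Borel}.

\begin{theorem}\label{thm:chev}
The image of a dominant polynomial map $f:\C^N\to\C^d$ contains a nonempty open subset of $\C^d$.
\end{theorem}

It is applied through the usual Jacobian criterion.

\begin{lemma}\label{lem:jac}
Let $f:\C^N\to\C^d$ be a polynomial map whose differential $df_x$ is surjective at some point $x$. Then the differential is surjective at a generic point, and the image of $f$ contains a nonempty open set.
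\end{lemma}

\begin{proof}
Some $d\times d$ minor of the Jacobian is nonzero at $x$, and hence on a nonempty open set. Next, let $g$ be a nonzero polynomial on $\C^d$, and let $g_0$ be the nonzero homogeneous part of lowest degree of $w\mapsto g(f(x)+w)$. Then $g(f(x+v))$ equals $g_0(df_x(v))$ plus terms of higher degree in $v$, and $g_0\circ df_x\ne0$ since $df_x$ is surjective. So $g\circ f\neq0$. Thus $f$ is dominant and Theorem~\ref{thm:chev} applies.
\end{proof}

\section{Toeplitz decomposition of generic matrices}\label{sec:toep}

Write $\Toep_n(\C)$ for the $(2n-1)$-dimensional space of $n\times n$ Toeplitz matrices. Let
\[
\rho_r:\Toep_n(\C)\times\dots\times\Toep_n(\C)\to\C^{n\times n}
\]
be the map that sends an $r$-tuple to its product, and let $\mathcal{P}_r$ be its image.

\begin{theorem}[Ye--Lim]\label{thm:main}
Let $r\ge\lfloor n/2\rfloor+1$. Then the differential of $\rho_r$ has rank $n^2$ at a generic point, and a generic $n\times n$ matrix is a product of $r$ Toeplitz matrices.
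\end{theorem}

We begin with some notation. Put $m=n-1$ and $k=r-1$, so that the hypothesis on $r$ reads
\[
2k\ge m.
\]
For $a,b\in\C^m$, let $T(a,b)$ be the Toeplitz matrix with first column $(0,a_1,\dots,a_m)^\tp$ and last column $(b_1,\dots,b_m,0)^\tp$. That is, $T(a,b)=(t_{i-j})$ with $t_0=0$, $t_p=a_p$, and $t_{p-n}=b_p$ for $1\le p\le m$. Define the \textit{displacement} $\Delta(M)\in\C^{m\times m}$ of $M\in\C^{n\times n}$ by
\[
\Delta(M)_{p,q}=M_{p+1,\,n-q+1}-M_{p,\,n-q},\qquad 1\le p,q\le m.
\]
The map $\Delta$ is linear, and $\Delta(M)=0$ exactly when $M$ is Toeplitz. Finally, let $e_1,\dots,e_m$ be the standard basis of $\C^m$, put $e_j=0$ for $j=0$ and for $j>m$, and set
\begin{equation}\label{eq:C}
C_i=T(e_i,e_{k+i}),\qquad i=0,1,\dots,k.
\end{equation}

We will differentiate $\rho_r$ at $(I+\varepsilon C_0,\dots,I+\varepsilon C_k)$. If one factor moves in a direction $X$ and the next in the direction $-X$, the leading terms cancel and leave $\varepsilon(XC_i-C_{i-1}X)$. The two lemmas below show that these expressions, together with the Toeplitz matrices, span $\C^{n\times n}$.

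\begin{lemma}\label{lem:disp}
For $a,b,u,v\in\C^m$ we have $\Delta\bigl(T(a,b)\,T(u,v)\bigr)=av^\tp-bu^\tp$.
\end{lemma}

\begin{proof}
Write $T(a,b)=(t_{i-j})$ and $T(u,v)=(s_{i-j})$. The $(p,q)$ entry of the left side is
\[
\sum_{l=0}^{n-1}t_{p-l}s_{l+q-n}-\sum_{l=1}^{n}t_{p-l}s_{l+q-n}
=t_ps_{q-n}-t_{p-n}s_q=a_pv_q-b_pu_q.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:span}
For every $M\in\C^{n\times n}$ there are Toeplitz matrices $X_0,\dots,X_k$ such that
\[
M=X_0+\sum_{i=1}^k(X_iC_i-C_{i-1}X_i).
\]
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_m\in\C^m$ be vectors to be determined, put $y_j=0$ for $j>m$, and write $y_{p,q}$ for the $p$th entry of $y_q$. Take $X_i=T(y_{k+i},-y_i)$ for $i=1,\dots,k$. By Lemma~\ref{lem:disp},
\[
\Delta(X_iC_i-C_{i-1}X_i)
=\bigl(y_ie_i^\tp+e_{i-1}y_i^\tp\bigr)+\bigl(y_{k+i}e_{k+i}^\tp+e_{k+i-1}y_{k+i}^\tp\bigr).
\]
Since $2k\ge m$, the sum $S=\sum_{i=1}^k(X_iC_i-C_{i-1}X_i)$ has displacement
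\[
\Delta(S)=\sum_{j=1}^{m}\bigl(y_je_j^\tp+e_{j-1}y_j^\tp\bigr)=\bigl(y_{p,q}+y_{q,p+1}\bigr)_{p,q=1}^m.
\]
So the equation $\Delta(S)=\Delta(M)$ says that
\begin{equation}\label{eq:back}
y_{p,q}=\Delta(M)_{p,q}-y_{q,p+1},\qquad 1\le p,q\le m,
\end{equation}
where $y_{q,m+1}=0$. The indices of $y_{q,p+1}$ have a larger sum than those of $y_{p,q}$, so we may use \eqref{eq:back} to define the $y_{p,q}$ in decreasing order of $p+q$. Then $X_0=M-S$ has zero displacement and is therefore Toeplitz.
\end{proof}

As an illustration, take $n=3$ and $k=1$, with $y_1=(\alpha,\gamma)^\tp$ and $y_2=(\beta,\delta)^\tp$. Then
\[
C_0=\begin{bmatrix}0&0&1\\0&0&0\\0&0&0\end{bmatrix},\qquad
C_1=\begin{bmatrix}0&1&0\\1&0&1\\0&1&0\end{bmatrix},\qquad
X_1=\begin{bmatrix}0&-\gamma&-\alpha\\ \beta&0&-\gamma\\ \delta&\beta&0\end{bmatrix},
\]
and
\[
S=X_1C_1-C_0X_1=\begin{bmatrix}-\gamma-\delta&-\alpha-\beta&-\gamma\\0&\beta-\gamma&0\\ \beta&\delta&\beta\end{bmatrix},\qquad
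\Delta(S)=\begin{bmatrix}\alpha+\beta&\beta+\delta\\ \gamma&\delta\end{bmatrix}.
\]
Choosing $\delta,\gamma,\beta,\alpha$ in this order gives $\Delta(S)$ any value we like.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T_i=I+\varepsilon C_i$ for $\varepsilon\in\C$, and let $\tau=(T_0,\dots,T_k)$. By the product rule,
\[
(d\rho_r)_\tau(Z_0,\dots,Z_k)=\sum_{i=0}^kT_0\cdots T_{i-1}Z_iT_{i+1}\cdots T_k,\qquad Z_i\in\Toep_n(\C),
\]
where empty products equal $I$. Define a second linear map on tuples of Toeplitz matrices by
\[
L_\varepsilon(X_0,\dots,X_k)=X_0T_1\cdots T_k+\sum_{i=1}^kT_0\cdots T_{i-2}\,(X_iC_i-C_{i-1}X_i)\,T_{i+1}\cdots T_k.
\]
For $\varepsilon\ne0$, every term on the right lies in the image of $(d\rho_r)_\tau$. Indeed, the first term comes from $Z_0=X_0$, and the $i$th term of the sum comes from $Z_{i-1}=X_i/\varepsilon$ and $Z_i=-X_i/\varepsilon$, the other $Z_j$ being zero in each case; here we use
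\[
X_iT_i-T_{i-1}X_i=\varepsilon(X_iC_i-C_{i-1}X_i).
\]

Lemma~\ref{lem:span} says that $L_0$ is surjective. The matrix of $L_\varepsilon$ is polynomial in $\varepsilon$, so a maximal minor that is nonzero at $\varepsilon=0$ has only finitely many roots. Hence $L_\varepsilon$ is surjective for some $\varepsilon\ne0$, and then so is $(d\rho_r)_\tau$. Lemma~\ref{lem:jac} gives both assertions.
\end{proof}

A count of parameters shows that the number of factors is optimal.

\begin{corollary}\label{cor:sharp}
If $s\le\lfloor n/2\rfloor$, then a generic $n\times n$ matrix is not a product of $s$ Toeplitz matrices.
\end{corollary}

\begin{proof}
The $n^2$ entries of $\rho_s$ are polynomials in $s(2n-1)<n^2$ variables, so they are algebraically dependent. Thus a nonzero polynomial vanishes on $\mathcal{P}_s$.
\end{proof}

\section{Hankel decomposition of generic matrices}\label{sec:hank}

Let $\Hank_n(\C)$ be the space of $n\times n$ Hankel matrices, and let $J$ be the permutation matrix with ones on the antidiagonal.

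\begin{lemma}\label{lem:hank}
For every $s\ge1$, the set of products of $s$ Hankel matrices is $\mathcal{P}_sJ^s$.
\end{lemma}

\begin{proof}
Reversing the order of the columns, or of the rows, exchanges Toeplitz and Hankel matrices. So $\Hank_n(\C)=\Toep_n(\C)J=J\Toep_n(\C)$. In a product of $s$ copies of this set, we may therefore move every $J$ to the right.
\end{proof}

\begin{theorem}[Ye--Lim]\label{thm:hank}
A generic $n\times n$ matrix is a product of $s$ Hankel matrices if and only if $s\ge\lfloor n/2\rfloor+1$.
\end{theorem}

\begin{proof}
Right multiplication by $J^s$ is an invertible linear map, so it preserves nonempty open sets. Now combine Lemma~\ref{lem:hank} with Theorem~\ref{thm:main} and Corollary~\ref{cor:sharp}.
\end{proof}

\section{Toeplitz and Hankel decompositions of arbitrary matrices}

We pass from generic to arbitrary matrices by the argument of \cite{YL}. Its first step is the standard fact that an algebraic group is the product of any two dense open subsets \cite{Borel}, which we prove in the case at hand.

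\begin{theorem}[Ye--Lim]\label{thm:every}
Let $r=\lfloor n/2\rfloor+1$. Every invertible $n\times n$ matrix is a product of $2r$ Toeplitz matrices, and every $n\times n$ matrix is a product of $4r+1\le2n+5$ Toeplitz matrices. Both statements also hold with Hankel factors.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, $\mathcal{P}_r$ contains a nonempty open set $U$, which we may shrink to lie in $\GL_n(\C)$. Let $A$ be invertible. The map $P\mapsto P^{-1}A$ is a bijection of $\GL_n(\C)$ whose entries are polynomials divided by $\det P$. So $\{P\in\GL_n(\C):P^{-1}A\in U\}$ is nonempty and open, and it meets $U$. For $P$ in the intersection, $A=P(P^{-1}A)\in\mathcal{P}_{2r}$.

Now let $A$ be any matrix, of rank $s$ say, and let $B$ be the $n\times n$ nilpotent Jordan block. The matrix $B^{n-s}$ is Toeplitz and has rank $s$, so $A=PB^{n-s}Q$ for some invertible $P$ and $Q$. Hence $A\in\mathcal{P}_{4r+1}$.

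The Hankel statements follow from Lemma~\ref{lem:hank}, as right multiplication by $J$ maps each of $\GL_n(\C)$ and $\C^{n\times n}$ onto itself.
\end{proof}

Theorem~\ref{thm:chev} is valid over every algebraically closed field, and none of our arguments depends on the characteristic. All the results above therefore hold over any such field, with the same proofs.

\end{document}
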